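\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}^0}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\title{Quadratic fields with $\ell$-torsion-free class groups\\ and ideal classes of specified order}
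\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\ell$ be an odd prime that does not divide $n$. We show that infinitely many imaginary quadratic fields have both an ideal class of order $n$ and class number prime to $\ell$, and that they can be chosen to split at any finite set of odd primes. If the two conditions are imposed on distinct fields $\QQ(\sqrt{-dD})$ and $\QQ(\sqrt{-D})$ with $d$ fixed, then $n$ may be arbitrary. These results follow from a non-vanishing theorem modulo $\ell$ for Hecke eigenforms of half-integral weight on the integers $z^{2n}-x^2$.

\smallskip\noindent
\textbf{Keywords:} class numbers of quadratic fields, Hurwitz class numbers, modular forms of half-integral weight.
\textbf{MSC Primary:} 11R29. \textbf{MSC Secondary:} 11F33, 11F37, 11F80, 11R11.
\end{abstract}

\noindent
There are two classical kinds of existence theorems for class groups of imaginary quadratic fields. The first kind produces torsion. Nagell~\cite{Nagell}, Ankeny--Chowla~\cite{AC}, and Yamamoto~\cite{Yamamoto} obtained ideal classes of a given order $n$ from solutions of equations such as $x^2+Dy^2=z^n$. The second kind excludes torsion. Hartung~\cite{Hartung} found infinitely many fields whose class number is prime to a given odd prime $\ell$. Kohnen--Ono~\cite{KO} made this quantitative, and Ho\`ang~\cite{Hoang} recently carried their method over to CM extensions. Local conditions were added by Bruinier~\cite{Bruinier} and Wiles~\cite{Wiles}, and Beckwith--Raum--Richter~\cite{BRR} showed that any finite set of odd primes can be required to split.

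The heuristics of Cohen and Lenstra~\cite{CL} predict that the Sylow subgroups of the class group at different odd primes are independent. It should therefore be possible to produce torsion at some primes while excluding it at another. The difficulty is that both kinds of theorems supply only sparse sets of fields, with no apparent reason to intersect. Even for $\ell=3$, where a positive proportion of class numbers is known to be prime to $\ell$, counting arguments do not reach Nagell's families.

The same difficulty arises for a pair of fields $\QQ(\sqrt{-D})$ and $\QQ(\sqrt{-dD})$ with $d$ fixed. Komatsu~\cite{Komatsu} constructed pairs in which both fields have a class of given order, and Iizuka~\cite{Iizuka} treats pairs of real fields. Results of this kind do not rule out a reflection theorem, in the style of Scholz~\cite{Scholz}, that would transfer $\ell$-torsion from one field to the other.

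Our first result combines the two kinds of theorems in every case in which they do not contradict each other. We write $h_L$ for the class number of $L$.

\begin{maintheorem}\label{thm:A}
Let $\ell$ be an odd prime, $n$ a positive integer, $d$ a positive square-free integer, and $S_+$ a finite set of odd primes. If $d=1$, assume that $\ell\nmid n$. Then there are infinitely many imaginary quadratic fields $L=\QQ(\sqrt{-D})$ such that
\begin{enumerate}
\item $\ell$ does not divide $h_L$;
\item every prime in $S_+$ splits in $L$;
\item $\QQ(\sqrt{-dD})$ has an ideal class of order $n$.
\end{enumerate}
More generally, (ii) can be replaced by any conditions on finitely many completions of $L$ that hold for infinitely many imaginary quadratic fields with property (i).
\end{maintheorem}

The case $d=1$ concerns two parts of a single class group. The case $d>1$, $n=\ell$ shows that no reflection theorem links $\QQ(\sqrt{-dD})$ to $\QQ(\sqrt{-D})$. For $\ell\ge5$ there is none from imaginary to real fields either.

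\begin{maintheorem}\label{thm:B}
Let $\ell\ge5$ be prime, $n$ a positive integer, and $d$ a positive square-free integer. Then there are infinitely many real quadratic fields $L=\QQ(\sqrt D)$ such that $\ell\nmid h_L$ and $\QQ(\sqrt{-dD})$ has an ideal class of order $n$.
\end{maintheorem}

In~\cite{BRR}, indivisibility is deduced from a classification of congruences for Hurwitz class numbers on arithmetic progressions. We study congruences on the set of those $m$ for which $\QQ(\sqrt{-m})$ has a class of order $n$. If $\ell\mid n$, then the Hurwitz class numbers vanish modulo $\ell$ on this set. We show that, under a mild non-degeneracy assumption, an eigenform can do so only if $\ell\mid n$ and it has the same normalized Hecke eigenvalues as the Hurwitz class numbers.

To make this precise, let $k\ge1$, let $N$ be a multiple of $4\ell$, and write $e(x)=\exp(2\pi ix)$. Let $f=\sum a(m)e(m\tau)\in M_{k+1/2}(\Gamma_0(N),\chi)$ have coefficients in a number field, integral at a fixed place $\fl\mid\ell$ of $\overline\QQ$. Set $\epsilon(p)=\chi(p)\leg{-1}{p}^{k+1}p^{k-1}$. We call $f$ an \emph{eigenform modulo $\fl$} if
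\begin{equation}\label{eq:hecke}
a(p^2m)+\epsilon(p)\leg{-m}{p}a(m)+\epsilon(p)^2p\,a(m/p^2)\equiv\lambda(p)a(m)\pmod\fl
\end{equation}
for all $m$ and all primes $p\nmid N$, where $\lambda(p)=\tr\rho_f(\Fr_p)$ for a continuous representation $\rho_f$ of $G=\mathrm{Gal}(\overline\QQ/\QQ)$ in $\GL(\Fl)$ that is unramified outside $N$. The left-hand side is the $m$-th coefficient of $f|T_{p^2}$, see~\cite{Shimura}. The Hurwitz class numbers satisfy~\eqref{eq:hecke} with $\epsilon(p)=1$ and $\lambda(p)=1+p$.

\begin{maintheorem}\label{thm:C}
Let $\ell$ be an odd prime and $f$ an eigenform modulo $\fl$. Assume that $a(m_0)\not\equiv0\pmod\fl$ for some $m_0>0$ that is exactly divisible by a prime $p_0\nmid N$. Let $n$ be a positive integer. If $\ell\mid n$, assume that $\lambda(p)\not\equiv\epsilon(p)(1+p)\pmod\fl$ for some prime $p\nmid N$. Then there are positive integers $m$ in infinitely many square classes such that
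\begin{enumerate}
\item $a(m)\not\equiv0\pmod\fl$;
\item $m/m_0$ is a square in $\QQ_v$ for every prime $v\mid N$;
\item $\QQ(\sqrt{-m})$ has an ideal class of order $n$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
(1) Neither assumption can be dropped. Unary theta series show this for the existence of $p_0$, and the Hurwitz class numbers show it for the assumption on $\lambda(p)$.

(2) For cuspidal Hecke eigenforms, the Shimura correspondence and Deligne's theorem provide $\rho_f$. Theorem~\ref{thm:C} therefore also applies to the coefficients that Waldspurger's theorem relates to central values of twisted $L$-functions.

(3) These are existence theorems. We do not prove the positive densities predicted by Cohen and Lenstra, and we exclude torsion at only one prime at a time.
\end{remark}

We multiply $f$ by theta series and study the product through Galois representations. This idea is familiar from Ono--Skinner~\cite{OS} and Bella\"iche--Green--Soundararajan~\cite{BGS}. The new ingredient is a family of Hecke operators that extract from the product only coefficients indexed by $z^{2n}-x^2$ with $\gcd(x,z)=1$, together with a proof that these operators generate a sufficiently large algebra. That proof needs Galois representations with large image. We force this by making the product supercuspidal at an auxiliary prime, modelled on the good dihedral primes of Khare--Wintenberger~\cite{KW}.

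Section~\ref{sec:form} constructs the product, and Section~\ref{sec:galois} examines its Galois representations. The Hecke operators are the subject of Section~\ref{sec:operators}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}, and Theorems~\ref{thm:A} and~\ref{thm:B} are derived from it in Section~\ref{sec:AB}.

\section{An auxiliary modular form of integral weight}\label{sec:form}

Until the end of Section~\ref{sec:C} we keep the assumptions of Theorem~\ref{thm:C}. Fourier coefficients at negative or non-integral indices are zero. Let $E$ be the compositum of $\QQ(\mu_N)$ and the field cut out by $\rho_f$. It is unramified outside $N$, and $G_E=\mathrm{Gal}(\overline\QQ/E)$ is normal in $G$.

We first choose a convenient rational point on the conic $x^2+m_0y^2=1$.

\begin{lemma}\label{la:point}
There are distinct primes $p_*,q_*\nmid Nm_0$ and integers $x_0\ne0$ and $y>0$ such that, with $\xi_0=x_0/p_*$,
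\begin{enumerate}
\item $x_0^2+m_0y^2=p_*^2$ and $\gcd(y,p_0p_*)=1$;
\item $p_*$ splits completely in $E$;
\item $q_*\equiv1\pmod{12n}$, and the roots of $X^2-2\xi_0X+1$ modulo $q_*$ are generators of $\FF_{q_*}^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $q_*\equiv1\pmod{12n}$, $q_*\nmid Nm_0$, that splits in $K_0=\QQ(\sqrt{-m_0})$. The conductor $c$ of $\ZZ[\sqrt{-m_0}]$ is prime to $p_0q_*$. Take an integer $\beta_0$ of $K_0$ with $\beta_0\equiv1\pmod c$ and $\beta_0\equiv1+\sqrt{-m_0}\pmod{p_0}$ that is a primitive root modulo one prime above $q_*$ and is $1$ modulo the other.

Let $K_1$ be the ray class field of $K_0$ modulo $cp_0q_*$. The Artin symbol of $(\beta_0)$ lies in the subgroup of $\mathrm{Gal}(K_1/K_0)$ generated by the inertia groups above $p_0$ and $q_*$. Since $E$ is unramified at these primes, the symbol extends to an automorphism of $K_1E$ that is trivial on $E$. Chebotarev's theorem yields a prime ideal $(\beta)$ of degree one with $\beta\equiv\beta_0\pmod{cp_0q_*}$ whose norm $p_*\nmid Nm_0q_*$ splits completely in $E$.

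We have $\beta=\beta_1+\beta_2\sqrt{-m_0}$ with integers $\beta_1\equiv\beta_2\equiv1\pmod{p_0}$, and $p_*=\beta_1^2+m_0\beta_2^2$ divides neither of them. Put $x_0=\beta_1^2-m_0\beta_2^2$ and $y=|2\beta_1\beta_2|$. Then (i) holds, and $x_0\equiv1\pmod{p_0}$ is nonzero. The roots of $X^2-2\xi_0X+1$ are $(\beta/\overline\beta)^{\pm1}$, which gives (iii).
\end{proof}

Set $g(\tau)=f(y^2\tau)=\sum b(m)e(m\tau)$. Let $M$ be a power of $Nq_*y\,m_0/p_0$, so that $M$ is prime to $p_0p_*$. We take $M$ so large that $M>p_*^2$, that $8Ny^2\mid M$, and that for $\xi\in\QQ$ with denominator prime to $M$,
\begin{equation}\label{eq:local}
\xi^2\equiv\xi_0^2\pmod M\quad\Longrightarrow\quad\frac{1-\xi^2}{1-\xi_0^2}\in\QQ_v^{\times2}\ \text{ for all primes }v\mid N.
\end{equation}
The $b(m)$ satisfy~\eqref{eq:hecke} for all $p\nmid M$.

Next choose a prime $r>12n$ with $r\nmid Mp_0$, and a prime $q$ with
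\begin{equation}\label{eq:q}
q\equiv1\pmod M,\qquad q\equiv-1\pmod r,\qquad\leg{q}{p_0}=-1.
\end{equation}
By quadratic reciprocity, $\pm m_0$ are non-squares modulo $q$. Hence $\FF_{q^2}=\FF_q(\sqrt{-m_0})$. Let $C\subset\FF_{q^2}^\times$ be the group of elements of norm one, which has order $q+1$. It contains $u_0=(x_0+y\sqrt{-m_0})/p_*$, and $u_0^4\ne1$ because $q\nmid x_0y$. Fix $w\in C$ of order $r$ such that $u_1=u_0w$ satisfies $u_1^4\ne1$ and $u_1^2\ne u_0^{\pm2}$. These conditions exclude at most two values of $w$. With $\xi_1=(u_1+u_1^{-1})/2$, the elements $0,1,\xi_0^2,\xi_1^2$ of $\FF_q$ are distinct.

Define a function on $\ZZ/Mq\ZZ$ by
\[
W(t)=\begin{cases}(-1)^i,&\text{if $t\equiv\xi_0^2\pmod M$ and $t\equiv\xi_i^2\pmod q$ with $i\in\{0,1\}$};\\0,&\text{otherwise}.\end{cases}
\]
Our auxiliary form is
\begin{equation}\label{eq:F}
F(\tau)=\sum_{\gcd(j,Mq)=1}c(j)e(j\tau),\qquad c(j)=\sum_{x\in\ZZ}W(x^2/j)\,b(j-x^2).
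\end{equation}
Since $M>p_*^2$, only $x=\pm x_0$ contribute to $c(p_*^2)$. Therefore
\begin{equation}\label{eq:seed}
c(p_*^2)=2a(m_0)\not\equiv0\pmod\fl.
\end{equation}

We recall some facts about representations of $\SL(\FF_q)$; see Section~4.1 of~\cite{Bump} for background. For $c\in\FF_q^\times$, let $\Omega_c$ be the Weil representation on functions of $t\in\FF_q$ in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts as multiplication by $e(ct^2/q)$. The vectors in $\Omega_c$ fixed by the lower unipotent subgroup are the constants. The representation induced from the quadratic character of a Borel subgroup is the sum of the even parts of $\Omega_1$ and $\Omega_{m_0}$.

The product $\Omega_1\otimes\Omega_{m_0}$ is the Weil representation attached to the norm form of $\FF_{q^2}$, and it commutes with the action of $C$ by multiplication. For a character $\eta$ of $C$ with $\eta^2\ne1$, its $\eta$-isotypic part $\pi_\eta$ is irreducible and cuspidal. The irreducible representations of $\GL(\FF_q)$ that contain $\pi_\eta$ are the cuspidal ones attached to the extensions $\tilde\eta$ of $\eta$ to $\FF_{q^2}^\times$, and they restrict to $\pi_\eta$.

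\begin{proposition}\label{prop:type}
We have $F\in M_{k+1}(\Gamma_0(M^3q^2),\chi\chi_{-4}^{k+1})$. Every automorphic representation $\Pi$ that contributes to $F$ is cuspidal. Its component $\Pi_q$ is supercuspidal of depth zero, attached to a character $\tilde\eta$ of $\FF_{q^2}^\times$ for which $r$ divides the order of $\tilde\eta^{q-1}$.
\end{proposition}

\begin{proof}
Let $\theta(\tau)=\sum_x e(x^2\tau)$. We use the slash action of $\Gamma_0(4)$ defined by powers of $\theta(\gamma\tau)/\theta(\tau)$. For a form $h$ of level $M$ and character $\chi_h$, let $h_{i,Q}$ be the part of its Fourier series with exponents congruent to $i$ modulo $Q$. The usual computation for twists (compare Lemma~3.6 of~\cite{Shimura}) gives $h_{i,Q}|\gamma=\chi_h(d)\,h_{a^2i,Q}$ for $\gamma=\left(\begin{smallmatrix}a&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(MQ^2)$. Now
\[
F=\sum_{\substack{i,j\bmod Mq\\ \gcd(i+j,Mq)=1}}W\Big(\frac{i}{i+j}\Big)\,\theta_{i,Mq}\;g_{j,Mq},
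\]
and the weights do not change when $(i,j)$ is multiplied by $a^2$. This proves the first claim.

Let $h$ be one of the forms $\theta_{i,M}$ or $g_{j,M}$. It is invariant under $\Gamma=\Gamma_1(M^3)$. An element of $\Gamma$ whose upper right entry is divisible by $q$ multiplies $h(\tau/q)$ by $\leg{q}{d}=\leg{d}{q}$. Hence $\Gamma$ acts on the span of the translates of $h(\tau/q)$ through $\SL(\FF_q)$, and this span is a quotient of the representation induced from the quadratic character of the lower Borel subgroup. There are thus equivariant maps $J_c$ from $\Omega_c$ to this span, for $c\in\{1,m_0\}$, with $h(\tau/q)=J_1(\mathbf 1)+J_{m_0}(\mathbf 1)$. Decomposing under $\tau\mapsto\tau+1$, we obtain
\[
h_{ct^2,q}(\tau/q)=J_c(\mathbf 1_{\{\pm t\}})\qquad\text{for }t\in\FF_q^\times.
\]
We use $J_1$ for $\theta_{i,M}$ and $J_{m_0}$ for $g_{j,M}$, multiply, and sum over the pairs $(i,j)$ modulo $M$ with $i/(i+j)\equiv\xi_0^2$. This exhibits $F(\tau/q)$ as the image, under an equivariant map, of
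\[
\mathbf 1_{\FF_q^\times u_0}-\mathbf 1_{\FF_q^\times u_0w}+\mathbf 1_{\FF_q^\times u_0^{-1}}-\mathbf 1_{\FF_q^\times u_0^{-1}w^{-1}}\ \in\ \Omega_1\otimes\Omega_{m_0}.
\]
The $\eta$-isotypic part of this function vanishes if $\eta(w)=1$. So $F(\tau/q)$ is fixed by the central idempotent $\mathbf e$ of $\mathbb C[\SL(\FF_q)]$ that belongs to the set of all $\pi_\eta$ for which $r$ divides the order of $\eta$.

In adelic terms, the substitution $\tau\mapsto\tau/q$ replaces the level group at $q$ by the group of matrices in $\GL(\ZZ_q)$ that are diagonal modulo $q$. Since the $\pi_\eta$ extend to $\GL(\FF_q)$, the idempotent $\mathbf e$ commutes with this group. It therefore acts on our space of modular forms through the local group at $q$, and it fixes the component of $F$ in each $\Pi$. Consequently $\Pi_q$ contains the inflation of a cuspidal representation of $\GL(\FF_q)$ that extends one of these $\pi_\eta$. Thus $\Pi_q$ is supercuspidal of depth zero, and $\Pi$ is cuspidal. Finally, $\tilde\eta^{q-1}$ has the same order as $\eta$.
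\end{proof}

\section{Galois representations attached to the auxiliary form}\label{sec:galois}

Let $\mathcal O$ be the ring of integers in the completion at $\fl$ of a sufficiently large number field. For each $\Pi$ as in Proposition~\ref{prop:type}, Deligne's theorem provides a representation $\rho_\Pi:G\to\GL(\mathcal O)$, unramified outside $Mq$, such that $\tr\rho_\Pi(\Fr_p)$ is the eigenvalue of $T_p$. All $\rho_\Pi$ have the same determinant $\delta$, given by $\delta(\Fr_p)=\epsilon(p)p$.

By Carayol's local-global compatibility~\cite{Carayol}, the restriction of $\rho_\Pi$ to a decomposition group at $q$ is induced from a character of the unramified quadratic extension of $\QQ_q$, and on inertia this character is given by $\tilde\eta^{\pm1}$. As $r\ne\ell$, the reduction $\overline\rho_\Pi$ is still irreducible on the decomposition group. Inertia has two eigenlines, and Frobenius exchanges them.

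Fix an element $\iota$ of the inertia group at $q$ that maps to a topological generator of the pro-$r$ part of tame inertia. The ratio $\zeta$ of the eigenvalues of $\overline\rho_\Pi(\iota)$ has order $r^j$ with $j\ge1$. Let $\Lambda$ be the subgroup of $G$ generated by the conjugates of $\iota$. Since $E$ is unramified at $q$, we have $\Lambda\subseteq G_E$.

\begin{lemma}\label{la:image}
Let $\overline\rho=\overline\rho_\Pi$, viewed over $\Fl$.
\begin{enumerate}
\item The restrictions of $\overline\rho$ and $\ad\overline\rho$ to $\Lambda$ are irreducible.
\item If $\overline\rho(\sigma)$ is not scalar, then there is a conjugate $\iota'$ of $\iota$ such that $\overline\rho(\sigma)$ preserves neither eigenline of $\overline\rho(\iota')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V,V'$ be the eigenlines of $\overline\rho(\iota)$. The group $G$ does not preserve $\{V,V'\}$. Otherwise its action on this set would define a quadratic field that is unramified outside $M$ and in which $q$ is inert. This is impossible, since $8\mid M$ and $q\equiv1\pmod M$.

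The lines preserved by $\Lambda$ form a $G$-stable subset of $\{V,V'\}$. As Frobenius at $q$ exchanges $V$ and $V'$, this subset is empty, so $\overline\rho|_\Lambda$ is irreducible. A $\Lambda$-stable line in $\ad\overline\rho$ is one of the three eigenlines of $\iota$, whose eigenvalues are $\zeta,\zeta^{-1},1$. Then $\Lambda$ preserves $V$, $V'$, or $\{V,V'\}$. In the last case it also preserves $V$, because its generators have odd order in $\mathrm{PGL}_2(\Fl)$. So there is no stable line, and by self-duality there is no stable plane. This proves (i).

The $G$-orbit of $V$ contains $V'$ and a third line. It therefore has more than $r$ elements. The element $\overline\rho(\sigma)$ preserves at most two lines. Hence the proportion of $\gamma\in\overline\rho(G)$ for which it preserves $\gamma V$ or $\gamma V'$ is less than $4/r<1$. This proves (ii).
\end{proof}

Let $\TT\subseteq\prod_\Pi\mathcal O$ be the $\mathcal O$-algebra spanned by the Hecke operators $T_j$ with $\gcd(j,Mq)=1$, and put $\overline\TT=\TT\otimes_{\mathcal O}\Fl$. Applying an operator to $F$ and taking the first Fourier coefficient defines a linear map
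\[
\phi:\overline\TT\longrightarrow\Fl,\qquad\phi(T_j)=c(j)\bmod\fl.
\]
By Chebotarev's theorem, $T(\sigma)=(\tr\rho_\Pi(\sigma))_\Pi$ lies in $\TT$ for every $\sigma\in G$. We set
\[
s(\sigma)=T(\sigma)^2/\delta(\sigma)\in\overline\TT,
\]
and we let $A$ be the $\Fl$-subalgebra generated by all $s(\sigma)$. Every homomorphism $A\to\Fl$ comes from some $\overline\rho_\Pi$ and maps $s(\sigma)$ to $1+\tr\ad\overline\rho_\Pi(\sigma)$.

Let $\omega$ be the cyclotomic character modulo $\ell$. We view $\epsilon$ modulo $\fl$ as a character of $G/G_E$, and define a class function on $G/G_E$ by
\[
\kappa=1+\omega-\epsilon^{-1}\tr\rho_f.
\]
It vanishes on $G_E$. If $\ell\mid n$, then by assumption it is not identically zero. The functions $s$, $\omega$, and $\kappa$ factor through a finite quotient $\overline G$ of $G$ that is unramified outside $Mq$.

\section{Hecke operators that select $n$-th powers}\label{sec:operators}

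Define polynomials $P_j,Q_j\in\ZZ[Y]$ by
\[
P_j(\gamma+2+\gamma^{-1})=\gamma^j+\gamma^{-j},\qquad Q_j(\gamma+2+\gamma^{-1})=\sum_{|i|\le j}\gamma^i.
\]
For $j\ge1$ both are monic of degree $j$, and $P_j=Q_j-Q_{j-1}$. In $\overline\TT$ we have
\begin{equation}\label{eq:cheb}
P_j(s(\sigma))=s(\sigma^j)-2,\qquad T_{p^{2j}}=(\epsilon(p)p)^j\,Q_j(s(\Fr_p)).
\end{equation}
For $\sigma\in G$ and $n'>n$, set
\[
\Phi_{\sigma,n'}=\omega(\sigma)^{n'}P_{n'}-\omega(\sigma)^nP_n+\kappa(\sigma)\sum_{j=n}^{n'-1}\omega(\sigma)^jQ_j\in\Fl[Y],
\qquad\Delta_{n'}(\sigma)=\Phi_{\sigma,n'}(s(\sigma))\in A.
\]
The sum defining $c(z^2)$ includes values of $x$ that are not prime to $z$, and these need not give ideal classes of the desired order. The operators $\Delta_{n'}$ remove them.

\begin{lemma}\label{la:select}
Let $p_1,\dots,p_t\nmid Mq$ be distinct primes and $n_1,\dots,n_t>n$. Then
\[
\phi\Big(\prod_{i=1}^t\Delta_{n_i}(\Fr_{p_i})\Big)\equiv\sum_z\pm\,\epsilon(z)^{-1}\sum_{\gcd(x,z)=1}W(x^2/z^2)\,b(z^2-x^2)\pmod\fl,
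\]
where $z$ runs through the products $\prod p_i^{e_i}$ with $e_i\in\{n,n_i\}$, and $\epsilon$ is extended multiplicatively.
\end{lemma}

\begin{proof}
Fix $p\nmid Mq$, and write $\epsilon,\lambda,\kappa$ for the values at $p$. For $j\ge2$, equation~\eqref{eq:cheb} shows that
\[
\epsilon^{-j}\big(T_{p^{2j}}-\lambda T_{p^{2j-2}}+\epsilon^2p\,T_{p^{2j-4}}\big)
=\big(p^jP_j-p^{j-1}P_{j-1}+\kappa p^{j-1}Q_{j-1}\big)(s(\Fr_p)).
\]
Summing over $j$ gives
\begin{equation}\label{eq:delta}
\Delta_{n'}(\Fr_p)=\sum_{j=n+1}^{n'}\epsilon^{-j}\big(T_{p^{2j}}-\lambda T_{p^{2j-2}}+\epsilon^2p\,T_{p^{2j-4}}\big).
\end{equation}

For $z$ prime to $Mq$, we rewrite~\eqref{eq:F} as
\[
c(z^2)=\sum_\xi W(\xi^2)\,b\big(z^2(1-\xi^2)\big),
\]
where $\xi$ runs through all rational numbers with denominator prime to $Mq$. A term vanishes unless $z\xi\in\ZZ$ and $|\xi|\le1$.

Fix $\xi$ and an integer $z'$ prime to $p$. Let $p^e$ be the exact power of $p$ in the denominator of $\xi$, and put $\alpha_j=b(p^{2j}z'^2(1-\xi^2))$. Then $\alpha_j=0$ for $j<e$. If $e\ge1$, then $-p^{2e}z'^2(1-\xi^2)$ is a nonzero square modulo $p$. For $j\ge2$, relation~\eqref{eq:hecke} therefore yields
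\[
\alpha_j-\lambda\alpha_{j-1}+\epsilon^2p\,\alpha_{j-2}\equiv
\begin{cases}\alpha_e,&\text{if }j=e;\\-\epsilon\alpha_e,&\text{if }j=e+1;\\0,&\text{otherwise}.\end{cases}
\]
Multiply by $\epsilon^{-j}$ and sum over $n<j\le n'$. The result is $\epsilon^{-e}\alpha_e$ if $e=n'$, it is $-\epsilon^{-e}\alpha_e$ if $e=n$, and it is zero otherwise. The lemma follows if we expand the product by~\eqref{eq:delta} and apply this computation, for each $\xi$, to $p_1,\dots,p_t$ in turn.
\end{proof}

Let $B\subseteq A$ be the $\Fl$-span of all nonempty products of elements $\Delta_{n'}(\sigma)$ with $\sigma\in G$ and $n'\in\{2n,3n,\dots\}$.

\begin{proposition}\label{prop:generate}
We have $1\in B$, and $s(\sigma)\in B$ for every $\sigma\in G_E$.
\end{proposition}

\begin{proof}
\emph{Step 1: $B$ contains $1$.}
For $\sigma\in G_E$ we have $\Phi_{\sigma,n'}=P_{n'}-P_n$. Taking $n'$ divisible by $\#\overline G$, we see from~\eqref{eq:cheb} that
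\begin{equation}\label{eq:Pn}
P_n(s(\sigma))-2\in B\qquad\text{for all }\sigma\in G_E.
\end{equation}
For $\sigma=\iota$, every homomorphism $A\to\Fl$ maps this element to a number $\zeta^{-n}(\zeta^n-1)^2\ne0$. So $B$ contains a unit of the finite-dimensional algebra $A$, and hence it contains $1$.

\smallskip
\emph{Step 2: $B$ separates the maximal ideals of $A$.}
Consider two homomorphisms $A\to\Fl$ that agree on $B$. Let $\overline\rho_1,\overline\rho_2$ be corresponding representations, and let $s_1,s_2$ be the images of $s$. By~\eqref{eq:Pn}, we have $P_n(s_1)=P_n(s_2)$ on $G_E$. Evaluating at $\iota$ and using $r\nmid n$, we find that $\overline\rho_1(\iota)$ and $\overline\rho_2(\iota)$ have the same eigenvalue ratios $\zeta^{\pm1}$.

We claim that $s_1(\sigma)=s_2(\sigma)$ for $\sigma\in G_E$. This is clear if both $\overline\rho_i(\sigma)$ are scalar, so assume that $\overline\rho_2(\sigma)$ is not. Choose $\iota'$ as in Lemma~\ref{la:image}(ii) for $\overline\rho_2$. In bases in which $\overline\rho_i(\iota')$ is proportional to $\mathrm{diag}(\zeta,1)$, write $\overline\rho_i(\sigma)$ as a scalar multiple of $\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)\in\SL(\Fl)$. Then $b_2c_2\ne0$, and
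\[
s_i(\sigma\iota'^j)=L_i(\zeta^j),\qquad L_i(X)=(a_iX+d_i)^2/X.
\]
The Laurent polynomial $P_n(L_1)-P_n(L_2)$ has exponents in $[-n,n]$ and at least $r>2n$ roots. So it vanishes.

If $L_2=0$, then $L_1$ is constant, and hence $L_1=0$. Suppose that $L_2\ne0$. The polynomial $(a_2X+d_2)^2-4X$ has a simple root, since it is linear or has discriminant $-16b_2c_2$. Hence $L_2(L_2-4)$ is not a square in $\Fl(X)$. A solution $\gamma$ of $\gamma+2+\gamma^{-1}=L_2$ is therefore quadratic over $\Fl(X)$, with conjugate $\gamma^{-1}$. The identity $P_n(L_1)=P_n(L_2)$ gives
\[
L_1=\mu\gamma+2+(\mu\gamma)^{-1}\qquad\text{with }\mu^n=1.
\]
Invariance under conjugation forces $\mu=\pm1$. If $\mu=-1$, then $L_2(L_2-4)=-L_1L_2$ is a square, which we have excluded. Thus $L_1=L_2$ in all cases, and the claim follows on setting $X=1$.

By Lemma~\ref{la:image}(i), the restrictions of $\ad\overline\rho_1$ and $\ad\overline\rho_2$ to $G_E$ are irreducible. They have the same trace, so they are isomorphic. Hence $\ad\overline\rho_1\cong\ad\overline\rho_2\otimes\psi$ for a unique character $\psi$ of $G/G_E$. Self-duality gives $\psi^2=1$, and determinants give $\psi^3=1$. So $\psi=1$ and $s_1=s_2$ on $G$. The two homomorphisms are therefore equal.

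\smallskip
\emph{Step 3: The local factors.}
By Steps 1 and 2, $B$ contains all idempotents of $A$. It remains to fix a local factor $A'$ of $A$ and $\sigma\in G_E$, and to show that $s(\sigma)$ lies in the image $B'$ of $B$ in $A'$. Let $\overline s$ be the reduction of $s$ modulo the maximal ideal of $A'$, and let $\overline\rho$ be a corresponding representation.

If $\ell\nmid n$, put $\sigma_0=1$. If $\ell\mid n$, choose $\sigma_0\in G$ with $\kappa(\sigma_0)\ne0$. We claim that the derivative of $\Phi=\Phi_{\sigma_0,2n}$ is nonzero. In the first case this holds because $\Phi$ has degree $2n$. In the second case $P_n$ and $P_{2n}$ are $\ell$-th powers in $\Fl[Y]$, so the leading term of $\Phi'$ is
\[
\kappa(\sigma_0)\,\omega(\sigma_0)^{2n-1}(2n-1)\,Y^{2n-2}\ne0.
\]
Thus $\Psi=Y\Phi'$ is a nonzero polynomial of degree at most $2n$.

Choose conjugates $\iota_1,\dots,\iota_t$ of $\iota$, with repetitions allowed, such that the products $\nu=\iota_1^{j_1}\cdots\iota_t^{j_t}$ cover the finite group $\overline\rho(\Lambda)$. For $i=0,1,2$ we have
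\[
\overline s(\sigma^i\sigma_0\nu)=L_i(\zeta^{j_1},\dots,\zeta^{j_t}),\qquad L_i=R_i^2/(X_1\cdots X_t),
\]
where $R_i$ is a polynomial of degree at most one in each variable. By Lemma~\ref{la:image}(i), $\overline\rho(\Lambda)$ spans the full matrix algebra. Hence $R_i\ne0$, and $L_i$ is not constant. So $\prod_i\Psi(L_i)$ is a nonzero Laurent polynomial with exponents in $[-6n,6n]$ in each variable. As $r>12n$, it does not vanish on all of $\langle\zeta\rangle^t$. We obtain $\sigma'\in\sigma_0\Lambda$ such that
\[
\overline s(\sigma^i\sigma')\ne0\quad\text{and}\quad\Phi'\big(\overline s(\sigma^i\sigma')\big)\ne0\qquad\text{for }i=0,1,2.
\]

The three elements $\sigma^i\sigma'$ lie in $\sigma_0G_E$, so $\Phi(s(\sigma^i\sigma'))=\Delta_{2n}(\sigma^i\sigma')\in B'$. Since $\Phi'(\overline s)\ne0$ at these elements, the nilpotent $s-\overline s$ is a polynomial in $\Phi(s)-\Phi(\overline s)$. Therefore all three $s(\sigma^i\sigma')$ are units of $B'$.

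The Cayley--Hamilton theorem gives $T(\sigma)T(\sigma\sigma')=T(\sigma^2\sigma')+\delta(\sigma)T(\sigma')$. It follows that
\[
Z=s(\sigma)s(\sigma\sigma')-s(\sigma^2\sigma')-s(\sigma')\qquad\text{satisfies}\qquad Z^2=4\,s(\sigma')s(\sigma^2\sigma').
\]
The right-hand side is a unit of $B'$. Since $\ell$ is odd, it has exactly two square roots in the local algebra $A'$, and both lie in $B'$. Hence $Z\in B'$, and so $s(\sigma)\in B'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

It suffices to find one $m$ with properties (i)--(iii). Indeed, the assumptions remain valid when $n$ is replaced by $2^jn$, and the fields obtained as $j$ grows have unbounded class numbers.

By Lemma~\ref{la:point}(ii), we have $\Fr_{p_*}\in G_E$. Proposition~\ref{prop:generate} shows that
\[
T_{p_*^2}=\epsilon(p_*)p_*\big(s(\Fr_{p_*})-1\big)\in B.
\]
By~\eqref{eq:seed}, the map $\phi$ does not vanish on $B$. So it is nonzero on some product $\prod_i\Delta_{n_i}(\sigma_i)$ with $n\mid n_i$. Chebotarev's theorem provides distinct primes $p_i\nmid Mq$ such that $\Fr_{p_i}$ is conjugate to $\sigma_i$ in $\overline G$. Lemma~\ref{la:select} now yields an $n$-th power $z$ prime to $Mq$ and an integer $x$ prime to $z$ with
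\[
W(x^2/z^2)\,b(z^2-x^2)\not\equiv0\pmod\fl.
\]
Thus $z^2-x^2=my^2$ with $a(m)\not\equiv0\pmod\fl$, and $m>0$ because $W(1)=0$. This is (i). The number $\xi=x/z$ satisfies $\xi^2\equiv\xi_0^2\pmod M$. Since $1-\xi^2=my^2/z^2$ and $1-\xi_0^2=m_0y^2/p_*^2$, property (ii) follows from~\eqref{eq:local}.

For (iii) we argue as Nagell and Yamamoto do. In $K=\QQ(\sqrt{-m})$, the integers $x\pm y\sqrt{-m}$ are coprime, because $\gcd(2x,z)=1$. Their product is $z^2$, and $z$ is an $n$-th power. Hence $u=(x+y\sqrt{-m})/z$ generates the $n$-th power of a fractional ideal $\mathfrak a$.

Suppose that the class of $\mathfrak a$ has order less than $n$. Then $u=\mu\beta^v$ for a prime $v\mid n$, some $\beta\in K^\times$, and a root of unity $\mu\in K$, so that $\mu^{12}=1$. Now $u$ is a root of $X^2-2\xi X+1$, and $\xi\equiv\pm\xi_0\pmod{q_*}$. By Lemma~\ref{la:point}(iii), the prime $q_*$ splits in $K$, and $u$ or $-u$ is a primitive root modulo a prime above it. On the other hand, $q_*\equiv1\pmod{12n}$, so both $\pm\mu\beta^v$ are $v$-th powers in $\FF_{q_*}^\times$. This contradiction shows that the class of $\mathfrak a$ has order $n$.\qed

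\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~A of~\cite{BRR} states that, for every finite set of odd primes, some imaginary quadratic field with class number prime to $\ell$ splits at all of them. Adding to $S_+$ primes that are inert in the fields already found, we obtain infinitely many fields with (i) and (ii). It is therefore enough to prove the last assertion of the theorem.

Let $S$ be the finite set of primes at which conditions are imposed. Among the infinitely many fields that satisfy these conditions and (i), there is one, $L_0$, that ramifies at a prime $p_0\notin S$ with $p_0\nmid6\ell d$. Let $-D_0$ be its discriminant. Choose a prime $v\equiv1\pmod3$ that is inert in $L_0$.

By Zagier~\cite{Zagier}, the generating series of the Hurwitz class numbers $H(m)$ has a modular completion of weight $\frac32$ on $\Gamma_0(4)$ with moderate growth at the cusps. Its non-holomorphic part is supported on the exponents $-t^2$. Hence
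\[
f(\tau)=\sum_{(\frac{-m}{v})=-1}H(m)\,e(dm\tau)
\]
is a holomorphic modular form of weight $\frac32$ and character $\leg{4d}{\cdot}$. We view it at level $N=4\ell dv^2\prod_{p\in S}p$, which is prime to $p_0$. The indices $m=3t^2$ do not occur, so the coefficients lie in $\frac12\ZZ$.

The form $f$ satisfies~\eqref{eq:hecke} with $\epsilon(p)=\leg dp$, $\lambda(p)=1+p$, and $\rho_f=1\oplus\omega$. If $d>1$, then infinitely many primes $p\not\equiv-1\pmod\ell$ satisfy $\leg dp=-1$. This follows by comparing densities if $\ell\ge5$, and from $\QQ(\sqrt d)\ne\QQ(\sqrt{-3})$ if $\ell=3$. For such $p$ we have $\lambda(p)\not\equiv\epsilon(p)(1+p)$. So Theorem~\ref{thm:C} applies with $m_0=dD_0$.

We obtain integers $m$ in infinitely many square classes such that $\ell\nmid H(m)$, the field $L=\QQ(\sqrt{-m})$ has the same completions as $L_0$ at $S$, and $\QQ(\sqrt{-dm})$ has a class of order $n$. Unless $L=\QQ(\sqrt{-1})$, the number $H(m)$ is an integral multiple of $h_L$. Thus $\ell\nmid h_L$.
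\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k=\ell-1$. Cohen's Eisenstein series $\sum H(k,m)e(m\tau)$ has weight $k+\frac12$ on $\Gamma_0(4)$ and Hecke eigenvalues $1+p^{2k-1}$, see~\cite{Cohen}. For a fundamental discriminant $D>1$ we have $H(k,D)=L(1-k,\chi_D)$, and $H(k,Dt^2)$ is an integral multiple of this value.

The value $L(1-k,\chi_D)$ is $\ell$-integral and congruent modulo $\ell$ to the $\ell$-adic $L$-value
\[
L_\ell(1,\chi_D)=\Big(1-\frac{\chi_D(\ell)}{\ell}\Big)\frac{2h(D)\log_\ell\varepsilon_D}{\sqrt D},
\]
where $h(D)$ is the class number and $\varepsilon_D$ the fundamental unit; see Chapter~5 of~\cite{Washington}. If $\chi_D(\ell)=1$, then $L(1-k,\chi_D)$ is therefore an $\ell$-adic unit if and only if $\ell\nmid h(D)$ and $\log_\ell\varepsilon_D$ has valuation one. Byeon~\cite{Byeon} proved that for each $\ell\ge5$ there are infinitely many $D$ with $\chi_D(\ell)=1$ and these two properties.

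Choose one of them, $D_0$, with a prime divisor $p_0\nmid2\ell d$, and choose an odd prime $v$ with $\chi_{D_0}(v)=-1$. The form
\[
f(\tau)=\sum_{(\frac mv)=-1}H(k,m)\,e(dm\tau)
\]
has level $N=4\ell dv^2$. Its coefficients are $\ell$-integral, because square indices $m$ do not occur. It is an eigenform modulo $\ell$ with $\rho_f=1\oplus\omega^{-1}$ and $\epsilon(p)\equiv\leg{-d}{p}p^{-1}$. Since $\ell\ge5$, infinitely many primes $p\not\equiv-1\pmod\ell$ satisfy $\leg{-d}{p}=-1$, and for these $\lambda(p)\not\equiv\epsilon(p)(1+p)$.

Theorem~\ref{thm:C} with $m_0=dD_0$ yields infinitely many fundamental discriminants $D>1$ such that $\chi_D(\ell)=1$, the value $L(1-k,\chi_D)$ is an $\ell$-adic unit, and $\QQ(\sqrt{-dD})$ has a class of order $n$. For these $D$ we have $\ell\nmid h(D)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} N. C. Ankeny and S. Chowla, On the divisibility of the class number of quadratic fields, \emph{Pacific J. Math.} 5 (1955).
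\bibitem{BRR} O. Beckwith, M. Raum, and O. K. Richter, Imaginary quadratic fields with $\ell$-torsion-free class groups and specified split primes, arXiv (2023).
\bibitem{BGS} J. Bella\"iche, B. Green, and K. Soundararajan, Non-zero coefficients of half-integral weight modular forms mod $\ell$, \emph{Res. Math. Sci.} 5 (2018).
\bibitem{Bruinier} J. H. Bruinier, Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms, \emph{Duke Math. J.} 98 (1999).
\bibitem{Bump} D. Bump, \emph{Automorphic Forms and Representations}, Cambridge University Press, 1997.
\bibitem{Byeon} D. Byeon, Indivisibility of class numbers and Iwasawa $\lambda$-invariants of real quadratic fields, \emph{Compositio Math.} 126 (2001).
\bibitem{Carayol} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).
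\bibitem{Cohen} H. Cohen, Sums involving the values at negative integers of $L$-functions of quadratic characters, \emph{Math. Ann.} 217 (1975).
\bibitem{CL} H. Cohen and H. W. Lenstra, Jr., Heuristics on class groups of number fields, Lecture Notes in Math. 1068, Springer, 1984.
\bibitem{Hartung} P. Hartung, Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by 3, \emph{J. Number Theory} 6 (1974).
\bibitem{Hoang} T. Ho\`ang, Relative class numbers of CM extensions: valuation bounds and indivisibility, arXiv:2611.36495.
\bibitem{Iizuka} Y. Iizuka, Infinite families of pairs of real quadratic fields whose class numbers are divisible by a given integer, arXiv:2609.27434.
\bibitem{KW} C. Khare and J.-P. Wintenberger, Serre's modularity conjecture (I), \emph{Invent. Math.} 178 (2009).
\bibitem{KO} W. Kohnen and K. Ono, Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication, \emph{Invent. Math.} 135 (1999).
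\bibitem{Komatsu} T. Komatsu, An infinite family of pairs of imaginary quadratic fields with ideal classes of a given order, \emph{Int. J. Number Theory} 13 (2017).
\bibitem{Nagell} T. Nagell, \"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} 1 (1922).
\bibitem{OS} K. Ono and C. Skinner, Fourier coefficients of half-integral weight modular forms modulo $\ell$, \emph{Ann. of Math.} 147 (1998).
\bibitem{Scholz} A. Scholz, \"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander, \emph{J. Reine Angew. Math.} 166 (1932).
\bibitem{Shimura} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} 97 (1973).
\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.
\bibitem{Wiles} A. Wiles, On class groups of imaginary quadratic fields, \emph{J. Lond. Math. Soc.} 92 (2015).
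\bibitem{Yamamoto} Y. Yamamoto, On unramified Galois extensions of quadratic number fields, \emph{Osaka J. Math.} 7 (1970).
\bibitem{Zagier} D. Zagier, Nombres de classes et formes modulaires de poids $3/2$, \emph{C. R. Acad. Sci. Paris} 281 (1975).
\end{thebibliography}

\end{document}
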